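# Exact finite-size corrections in O(n) ferromagnets with long-range interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider periodic $O(n)$ ferromagnets whose interaction decays as $|x|^{-d-\sigma}$, for any finite $n$, any dimension $d$ and any $\sigma>0$. We prove that the finite-size correction to the free energy is that of a Gaussian model with the true bulk structure factor. For smooth tails the error is, up to logarithms, the square of the correction. This gives the exact amplitudes of the $L^{-d-\sigma}$ terms in the free energy and the susceptibility. The results hold at every temperature in a nonzero field. In zero field they hold above the critical temperature of the Ising model with the same couplings. The same argument shows that the bulk correlation function is asymptotic to $\chi^2J(x)$, which settles a conjecture of Iagolnitzer and Souillard.

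## I. Introduction

Away from phase transitions, a periodic system with short-range forces is expected to reach its thermodynamic limit exponentially fast in its size $L$. Dantchev and Rudnick [1] showed that an interaction tail $|x|^{-d-\sigma}$ changes this, even when it is too weak to affect the critical exponents. They treated the mean spherical model to first order in the tail, for $2<d<4$, $2<\sigma<4$ and $d+\sigma\le6$. Above $T_c$ they found a correction to the susceptibility of order $L^{-d-\sigma}$, and they proposed that this holds generally.

Chamati and Dantchev [2] recovered the power law for finite $n$, at one-loop order near four dimensions. Dantchev, Diehl and Grüneberg [3] computed the excess free energy of spherical and Gaussian films, and conjectured that it decays as $L^{1-d-\sigma}$ for finite $n$ also. The cubic geometry is discussed further in [4]. To our knowledge, neither a proof nor an exact amplitude has been given for finite $n$.

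These arguments are tied to the expectation [5] that the connected correlation function behaves as $\chi^2J(x)$, where $\chi$ is the susceptibility and $J$ is the interaction in units of $k_BT$. For Ising spins in zero field above $T_c$ this is a theorem [6]. Iagolnitzer and Souillard [7] conjectured in 1977 that the decay follows the interaction in every nonzero field, but proved it only for strong fields. A recent account, with a bound at low temperatures, is given in [8].

In this paper we obtain the corrections without expanding in $1/n$, in $4-d$ or in the interaction. Let $p$ be minus the reduced free energy per site, and let $S_a(q)$ be the exact bulk structure factor of spin component $a$. For a periodic cube and a smooth tail we prove that, up to logarithms in the error,

$$p_L-p=\frac12\sum_{a=1}^n\Big(\frac1{L^d}\sum_q-\int\frac{d^dq}{(2\pi)^d}\Big)\ln S_a(q)+O\big(L^{-2(d+\sigma)}\big).\tag{1.1}$$

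The exponent of the error cannot be improved. The leading term is

$$p_L-p\simeq\tfrac12\big[\chi_\parallel+(n-1)\chi_\perp\big]\sum_{k\ne0}J(kL).\tag{1.2}$$

Both formulas can be differentiated in the field, and both extend to films.

The method is to switch on the longest bonds gradually. The resulting equations are of the kind introduced by Polchinski and by Parola and Reatto [9], and ordering their terms by the inverse range of the interaction goes back to [10]. We control the equations with the Lee–Yang theorem [11], which Liu [12] has recently extended to all $n$. Our results for $n\ge3$ rely on that preprint. Deriving decay of correlations by continuation from strong fields is an idea from [13]. Finite-size effects have been expressed through bulk correlations in other settings [14].

Section II defines the model and states three estimates, which are proved in the appendices. Section III derives (1.1). Section IV extracts the leading terms and discusses the susceptibility.

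## II. The model

Let $\Gamma=L_1\mathbb Z\times\dots\times L_d\mathbb Z$. The torus $\Lambda=\mathbb Z^d/\Gamma$ has $V$ sites and smallest period $L$. Sites are labelled by their representatives closest to the origin, and $\|x\|=\max_i|x_i|$. Each site carries a unit vector $s_x\in\mathbb R^n$ with the uniform probability measure. The partition function is

$$Z(\mathbf h)=\int\prod_xds_x\,\exp\Big[\frac12\sum_{x,y\in\Lambda}J_\Lambda(x-y)\,s_x\cdot s_y+\sum_xh_x\cdot s_x\Big],\qquad J_\Lambda(x)=\sum_{R\in\Gamma}J(x+R).\tag{2.1}$$

The interaction is even, with $J(0)=0$ and $0\le J(x)\le A|x|^{-d-\sigma}$. Equation (2.1) includes the coupling of each spin to its own images,

$$\epsilon_\Lambda=\sum_{R\in\Gamma\setminus0}J(R).\tag{2.2}$$

We call the tail *smooth* if, for $|x|\ge A$, $J$ is the restriction of a function whose derivatives of order $j\le d+1$ are bounded by $A|x|^{-d-\sigma-j}$. A power law added to any finite-range ferromagnetic interaction is an example. We set

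$$\alpha=2(d+\sigma)\ \text{ for a smooth tail},\qquad\alpha=d+2\sigma\ \text{ otherwise}.$$

Write $m_x^a=\partial\ln Z/\partial h_x^a$. In the uniform field $h_x=he_1$, define

$$p_\Lambda=V^{-1}\ln Z,\quad m_\Lambda=\partial_hp_\Lambda,\quad G_{\Lambda,a}(x)=\frac{\partial m_0^a}{\partial h_x^a},\quad S_{\Lambda,a}(q)=\sum_xe^{iq\cdot x}G_{\Lambda,a}(x).$$

Bulk quantities are limits along cubes and carry no subscript $\Lambda$. The susceptibility $\chi_a=S_a(0)$ equals $\chi_\parallel=\partial_h^2p$ for $a=1$. By rotation invariance it equals $\chi_\perp=m/h$ for $a>1$. The average of $f(q)$ over the wave vectors of $\Lambda$ is written $[f]_\Lambda$, and its average over the Brillouin zone is $[f]_\infty$.

We work near a real field $h_0\in[0,A]$, in either of two regimes.

- **Regime I.** Here $h_0>0$, and we set $Q=2+1/h_0$.
- **Regime II.** The zero-field bulk susceptibility $\chi_{\rm I}$ of the Ising model with couplings $J$ and free boundary conditions is finite, and we set $Q=2+\chi_{\rm I}$. This covers all temperatures above the Ising critical temperature [15].

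Positive constants $C,c$ depend only on $d,n,\sigma,A$, and may change from line to line. We always assume $L\ge Q^B$, where $B$ is a sufficiently large constant of the same kind. The symbol $\tilde O(Y)$ denotes a quantity of modulus at most $(Q\ln L)^CY$.

Let $P(y,R)$ be the polydisc of complex fields with $|h_x^a-y\delta_{a1}|<R$ for all $x$ and $a$. There are numbers $\delta=Q^{-C}$, $\omega=Q^{-C}$ and $\rho=c\delta^2$ such that the following hold for every even interaction $\tilde J$ with $0\le\tilde J\le J$.

**(E1) Boundedness** (Appendices A and B). For every $y\ge h_0$, we have $Z\ne0$ and $|m_x|\le C$ on $P(y,R_y)$, where $R_y=\max(8\delta,y/2n)$.

**(E2) Locality** (Appendix C). Suppose that $\tilde J(x)=0$ for $\|x\|>r$, where $r\ge1$. Take two tori, possibly equal, whose periods exceed $2\ell$. Put on them fields in $P(h_0,2\delta)$ that agree for $\|x\|\le\ell$. Then the two values of $m_0$ differ by at most $Ce^{-\omega\ell/r}$. In a uniform field, so do the two values of $p_\Lambda$.

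**(E3) Positivity and bulk limit** (Appendix D). For $|h-h_0|\le\rho$ we have $\operatorname{Re}S_{\Lambda,a}(q)\ge c$. The bulk limits exist there, $G_{\Lambda,a}\to G_a$ in $\ell^1$, and

$$\sum_x|G_a(x)|=\tilde O(1),\qquad\sum_{\|x\|>R}|G_a(x)|=\tilde O(R^{-\sigma})\quad(1\le R\le L).\tag{2.3}$$

We repeatedly use Cauchy's estimate in a form that does not involve the volume. If $f$ is holomorphic and $|f|\le M$ on $P(y,R)$, then

$$\sum_{x,a}|\partial f/\partial h_x^a|\le M/(R-R')\quad\text{on }P(y,R').\tag{2.4}$$

To see this, differentiate along a direction whose components have modulus one and suitably chosen phases.

## III. The free energy

### A. Switching on the tail

With a sufficiently large $C$, set

$$N=\lceil C\delta^{-2}\ln L\rceil,\qquad\ell=\Big\lfloor\frac L{2N+2}\Big\rfloor,\qquad r=\frac{\omega\ell}{\alpha\ln L},\qquad g=L^{-\alpha/2}.\tag{3.1}$$

Then $r\le L/4$, $1/r=\tilde O(1/L)$ and $e^{-\omega\ell/r}=g^2$.

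Fix a smooth even function $\psi$ with values in $[0,1]$, equal to $0$ for $\|x\|\le1/2$ and to $1$ for $\|x\|\ge1$. Put

$$K(x)=J(x)\psi(x/r),\qquad J_u=J-(1-u)K,\qquad0\le u\le1.$$

The interaction $J_0$ has range $r$, and $J_1=J$.

Let $\hat K(q)=\sum_xK(x)e^{iq\cdot x}$ and $\kappa=\hat K(0)$. On every torus with periods at least $L$, and for every shift $k$,

$$\kappa=\tilde O(L^{-\sigma}),\qquad\max_xK_\Lambda(x)=\tilde O(L^{-d-\sigma}),\tag{3.2}$$

$$\big[|\hat K(\cdot+k)|^2\big]_\Lambda=\tilde O(L^{-d-2\sigma}),\qquad\big[|\hat K(\cdot+k)|\big]_\Lambda=\tilde O(g).\tag{3.3}$$

The bounds (3.2) follow by summation. By Parseval's identity, the first quantity in (3.3) is at most $\kappa\max K_\Lambda$. For a general tail the second bound then follows from the Schwarz inequality. For a smooth tail, $d+1$ summations by parts give $|\hat K(q)|\le Cr^{-\sigma}(1+r|q|)^{-d-1}$ in the Brillouin zone. The average of this function over any shifted grid of mesh at most $2\pi/r$ is at most $Cr^{-d-\sigma}$, as required.

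Introduce $D_q^a=\sum_xe^{iq\cdot x}\partial/\partial h_x^a$. For the interaction $J_u$, the function $W=\ln Z$ obeys exactly

$$\partial_uW=\frac1{2V}\sum_{k,b}\hat K(k)\big(D_k^bD_{-k}^bW+D_k^bW\,D_{-k}^bW\big).\tag{3.4}$$

We differentiate (3.4) in the fields and then make the field uniform. The cumulants $V^{-1}D_{q_1}^{a_1}\cdots D_{q_j}^{a_j}W$ vanish unless the wave vectors sum to zero and each transverse index occurs an even number of times. By (E1) and (2.4), those of order $j\le6$ are $\tilde O(1)$. Define

$$U_{ab}(q,k)=V^{-1}D_q^aD_{-q}^aD_k^bD_{-k}^bW,\qquad\mathcal D=\partial_u-\kappa m\,\partial_h.$$

Suppressing the label of the torus, we obtain

$$\partial_up=\tfrac12\kappa m^2+\tfrac12\sum_a[\hat KS_a],\tag{3.5}$$

$$\mathcal DS_a(q)=\hat K(q)S_a(q)^2+\tfrac12\sum_b[\hat K\,U_{ab}(q,\cdot)],\tag{3.6}$$

$$\begin{aligned}\mathcal DU_{ab}(q,k)={}&2\hat K(k)S_b(k)U_{ab}(q,k)+\kappa\,\partial_hS_b(k)\,\partial_hS_a(q)\\&+\tilde O\big(|\hat K(q)|+|\hat K(q+k)|+|\hat K(q-k)|+g\big).\end{aligned}\tag{3.7}$$

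To check (3.7), distribute the four derivatives over the product in (3.4).

- Placing all four on one factor gives the term included in $\mathcal D$.
- Separating $k$ or $-k$ from the other three gives the first term on the right.
- Separating $\{q,-q\}$ from $\{k,-k\}$ gives the second.
- Every other division carries $\hat K(q)$ or $\hat K(q\pm k)$.

The linear term of (3.4) contributes $\tilde O(g)$ by (3.3). For the same reason, the last term of (3.6) is $\tilde O(g)$.

We integrate such equations along characteristics. Let $f(u,h)$ and $w(u,h)$ be holomorphic in a disc about $h_0$, with $|w|\le C$. Following $dh/du=-\kappa w$ and using Gronwall's inequality, we find

$$|\partial_uf-\kappa w\,\partial_hf|\le|f|+\Theta\quad\Longrightarrow\quad|f|\le e\big(\sup|f(0,\cdot)|+\Theta\big)\tag{3.8}$$

in a disc whose radius is smaller by $C\kappa$. Since $L\ge Q^B$, we may assume that $C\kappa\le\rho/20$ and $\kappa|S_a|\le1/2$. We start with radius $\rho$ and give up $\rho/20$ at each use of (3.8) or of Cauchy's estimate. All conclusions then hold for $|h-h_0|\le\rho/2$.

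### B. The truncated system

Let $\Lambda'$ be a cube whose side is at least $2L$ and is a multiple of every $L_i$. Until the limit $\Lambda'\to\mathbb Z^d$ is taken, unlabelled quantities and $\mathcal D$ refer to $\Lambda'$. All bounds are uniform in $\Lambda'$.

We treat together two choices of a linear functional $\mu$ and a function $\phi$:

$$\mu[f]=[f]_\Lambda-[f]_{\Lambda'},\qquad\phi(S)=\ln S;\tag{3.9a}$$

$$\mu[f]=[e^{-iq\cdot x}f]_{\Lambda'}\ \text{ with }\|x\|=L,\qquad\phi(S)=S.\tag{3.9b}$$

The first will give the free energy and the second the correlation function. In both cases $|\mu[f]|\le[|f|]_\Lambda+[|f|]_{\Lambda'}$. Moreover, $\mu$ annihilates trigonometric polynomials of degree less than $L$ in each variable.

We claim that at $u=0$, uniformly in $k$,

$$\mu[\phi(S_a)]=\tilde O(g^2),\qquad\mu[\phi'(S_a)U_{ab}(\cdot,k)]=\tilde O(g^2).\tag{3.10}$$

Apply (E2) to changes of the field supported in $\|x\|>\ell$. Cauchy's estimate gives

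$$\sum_{\|x\|>\ell}|\partial m_0/\partial h_x^a|\le C\delta^{-1}e^{-\omega\ell/r}\quad\text{on }P(h_0,\delta).\tag{3.11}$$

Now $S_a=D_q^am_0^a$ and $U_{ab}=D_k^bD_{-k}^bD_q^am_0^a$. By (3.11) and (2.4), each lies within $\tilde O(g^2)$ of a trigonometric polynomial in $q$ of degree $\ell$. This settles case (3.9b).

For case (3.9a), recall that $\operatorname{Re}S_a\ge c$ and $|S_a|\le C/\delta$. Hence $|1-S_a/M|\le1-c\delta^2$ for a suitable $M=C\delta^{-2}$. Expand $\ln S_a$ and $1/S_a$ in powers of $1-S_a/M$, stop at order $N$, and replace $S_a$ by its approximating polynomial. The error is $\tilde O(g^2)$. The resulting approximations to $\ln S_a$ and $U_{ab}/S_a$ have degree at most $(N+1)\ell<L$, so (3.10) follows.

### C. Evolution of the sum over wave vectors

The key point is that the last term of (3.6), which has size $g$, contributes only $g^2$ after $\mu$ is applied. Put

$$\Phi_a=\mu[\phi(S_a)],\qquad\Psi_{ab}(k)=\mu[\phi'(S_a)U_{ab}(\cdot,k)].$$

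Equation (3.6) gives

$$\mathcal D\Phi_a=\mu[\hat K\phi'(S_a)S_a^2]+\tfrac12\sum_b[\hat K\Psi_{ab}]_{\Lambda'}.\tag{3.12}$$

The right side is $\tilde O(g)$ by (3.3). Therefore (3.8) and (3.10) give $\Phi_a=\tilde O(g)$ for all $u$. Cauchy's estimate then gives $\partial_h\Phi_a=\tilde O(g)$.

Next, (3.6), (3.7) and (3.3) yield

$$\mathcal D\Psi_{ab}(k)=2\hat K(k)S_b(k)\Psi_{ab}(k)+\kappa\,\partial_hS_b(k)\,\partial_h\Phi_a+\tilde O(g).$$

The middle term has just been shown to be $\tilde O(g)$. A second use of (3.8) and (3.10) gives $\Psi_{ab}(k)=\tilde O(g)$, uniformly in $k$. Substituting this into (3.12), we arrive at

$$\mathcal D\Phi_a=\mu[\hat K\phi'(S_a)S_a^2]+\tilde O(g^2).\tag{3.13}$$

### D. Comparison of the two tori

Take the choice (3.9a). Let $\Delta p=p_\Lambda-p$ and $\Delta m=\partial_h\Delta p$. On the wave vectors of $\Lambda$, let $\Delta S_a=S_{\Lambda,a}-S_a$.

At $u=0$, both $\Delta p$ and $\Delta S_a$ are $\tilde O(g^2)$ by (E2). For $\Delta S_a$, use the field $he_1+we^{iq\cdot x}e_a$ on both tori and apply Cauchy's estimate in $w$.

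Subtracting the two copies of (3.5) gives

$$\partial_u\Delta p=\tfrac12\kappa(m_\Lambda+m)\,\partial_h\Delta p+\tilde O(g).$$

Thus $\Delta p$, and with it $\Delta m$, is $\tilde O(g)$. Subtracting the two copies of (3.6) gives

$$\mathcal D\Delta S_a=\hat K(S_{\Lambda,a}+S_a)\Delta S_a+\kappa\,\Delta m\,\partial_hS_{\Lambda,a}+\tilde O(g),$$

so $\Delta S_a=\tilde O(g)$ as well. We now return to (3.5), which gives exactly

$$\mathcal D\Delta p=\tfrac12\sum_a\mu[\hat KS_a]+\tfrac12\kappa(\Delta m)^2+\tfrac12\sum_a[\hat K\Delta S_a]_\Lambda.\tag{3.14}$$

The last two terms are $\tilde O(g^2)$. By (3.13), the first term equals $\mathcal D\big(\frac12\sum_a\Phi_a\big)+\tilde O(g^2)$. A final use of (3.8) shows that $\Delta p-\frac12\sum_a\Phi_a=\tilde O(g^2)$.

Set $u=1$ and let $\Lambda'\to\mathbb Z^d$, using (E3). We have proved the following.

**Theorem 1.** *In regimes I and II, for $L\ge Q^B$ and complex $h$ with $|h-h_0|\le\rho/2$,*

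$$p_\Lambda-p=\frac12\sum_{a=1}^n\big([\ln S_a]_\Lambda-[\ln S_a]_\infty\big)+\tilde O(L^{-\alpha}).\tag{3.15}$$

Only the smallest period enters the error. We may therefore send the other periods to infinity, so (3.15) also holds for films and bars.

The exponent $2(d+\sigma)$ is optimal. To see this, take $n=1$, $h=0$ and $J(x)=\lambda|x|^{-d-\sigma}$. By the usual high-temperature expansion, the remainder in (3.15) is holomorphic in a disc of $\lambda$, with radius and bound independent of $L$. Through order $\lambda^2$,

$$p_\Lambda=\tfrac12\epsilon_\Lambda+\tfrac14\sum_{x\in\Lambda\setminus0}J_\Lambda(x)^2,\qquad\ln S=\hat J+\tfrac12\hat J^2-\sum_xJ(x)^2.$$

The remainder thus begins with $-\epsilon_\Lambda^2/4$. Suppose it were $O(L^{-\alpha'})$ uniformly for small $\lambda\ge0$. Markov's inequality, applied twice to its Taylor polynomial of degree $C\ln L$, would bound the coefficient of $\lambda^2$ by $O(L^{-\alpha'}\ln^4L)$. Hence $\alpha'\le2(d+\sigma)$.

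## IV. The leading correction and the susceptibility

Follow the characteristic of $\mathcal D$ that ends at $h$ when $u=1$. By (3.6), $S_a(q)$ changes along it by $\tilde O(|\hat K(q)|+g)$. On the right sides of (3.13) and (3.14) we may therefore replace $S_a$ by its final value. By (3.3), the cost is $\tilde O(L^{-d-2\sigma})$.

We integrate (3.14), and also (3.13) with the choice (3.9b). Letting $\Lambda'\to\mathbb Z^d$ and returning to real space, we get

$$p_\Lambda-p=\tfrac12\sum_a\sum_{R\in\Gamma\setminus0}(K*G_a)(R)+\tilde O(L^{-d-2\sigma}),\tag{4.1}$$

$$G_a(x)=(K*G_a*G_a)(x)+\tilde O(L^{-d-2\sigma}),\qquad\|x\|=L.\tag{4.2}$$

Both main terms have the form $\sum_yF(y)E(y)$. In (4.1), $F=G_a$ and $E(y)=\sum_{R\ne0}K(R-y)$, so that $E(0)=\epsilon_\Lambda$. In (4.2), $F=G_a*G_a$ and $E(y)=K(x-y)$, so that $E(0)=J(x)$. In either case $F$ is even and obeys (2.3), and $E=\tilde O(L^{-d-\sigma})$ everywhere. For $\|y\|\le L/2$, we can replace $K$ by $J$ in $E(y)$.

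For a smooth tail, Taylor's formula now gives

$$E(y)+E(-y)-2E(0)=\tilde O(L^{-d-\sigma})\,\min(1,\|y\|^2/L^2).$$

Summing (2.3) over dyadic shells gives

$$\sum_y|F(y)|\min(1,\|y\|^2/L^2)=\tilde O(L^{-\bar\sigma}),\qquad\bar\sigma=\min(\sigma,2).$$

So $E(y)$ may be replaced by $E(0)$ with an error $\tilde O(L^{-d-\sigma-\bar\sigma})$.

Suppose instead only that $|x|^{d+\sigma}J(x)\to J_\infty>0$. Then $E(y)-E(0)=o(L^{-d-\sigma})$ uniformly for $\|y\|\le\sqrt L$. The remaining $y$ contribute $\tilde O(L^{-d-3\sigma/2})$. This proves our second result.

**Theorem 2.** *Under the conditions of Theorem 1, for a smooth tail,*

$$p_\Lambda-p=\tfrac12\epsilon_\Lambda\big[\chi_\parallel+(n-1)\chi_\perp\big]+\tilde O(L^{-d-\sigma-\bar\sigma}),\tag{4.3}$$

$$G_a(x)=\chi_a^2\,J(x)+\tilde O(L^{-d-\sigma-\bar\sigma}),\qquad L=\|x\|.\tag{4.4}$$

*If smoothness is replaced by $|x|^{d+\sigma}J(x)\to J_\infty>0$, both formulas hold at fixed $J$ and $h_0$ with error $o(L^{-d-\sigma})$, uniformly for $|h-h_0|\le\rho/2$.*

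For $n=1$ and $h>0$, (4.4) proves the conjecture of [7] and supplies the amplitude. For $n\ge2$ it also gives $G_\perp(x)\sim(m/h)^2J(x)$.

Since $\rho\ge Q^{-C}$, Cauchy's estimate allows us to differentiate (3.15) and (4.3) any fixed number of times in $h$. In the rest of this section we take a smooth tail with $J(x)\sim J_\infty|x|^{-d-\sigma}$. For a cube,

$$\epsilon_\Lambda\sim J_\infty L^{-d-\sigma}\sum_{k\in\mathbb Z^d\setminus0}|k|^{-d-\sigma}.$$

This is the lattice sum found in the spherical model [1].

**a) Zero field, regime II.** Write $m=\chi h+\chi_4h^3/6+\cdots$. Then

$$\chi_\parallel+(n-1)\chi_\perp=n\chi+\frac{n+2}6\chi_4h^2+\cdots,$$

and two derivatives of (4.3) give

$$\chi_\Lambda-\chi=\frac{n+2}6\,\chi_4\,\epsilon_\Lambda+\tilde O(L^{-d-\sigma-\bar\sigma}).\tag{4.5}$$

The amplitude never vanishes. By the Lee–Yang theorem, $Z(h)=Z(0)\prod_j(1+h^2/\theta_j^2)$ with real $\theta_j$. For $h>0$ we have $2h/(h^2+\theta_j^2)\ge2h/\theta_j^2-2h^3/\theta_j^4$. Summing over $j$ and taking the bulk limit gives $1\ge m\ge\chi h+\chi_4h^3/6$. The choice $h=3/(2\chi)$ yields

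$$\chi_4\le-\tfrac89\chi^3.\tag{4.6}$$

The susceptibility therefore approaches its bulk value from below, at exactly the rate $L^{-d-\sigma}$.

**b) Approach to the critical point.** The relative errors in (4.3) and (4.5) are $\tilde O(L^{-\bar\sigma})$. They tend to zero whenever $Q\le L^\theta$, for a sufficiently small constant $\theta>0$. For Ising spins, (4.5) thus remains valid in the joint limit $T\downarrow T_c$, $L\to\infty$ with $\chi\le L^\theta$.

The dependence on the reduced temperature $t$ is that of the bulk quantity $\chi_4$. If bulk scaling and hyperscaling are assumed, it is $t^{-d\nu-2\gamma}$, which is the form stated in [2]. The form $t^{-(d+2)\nu-\gamma}$ in the original preprint of [1] agrees with this only when $\gamma=2\nu$, as in the spherical model.

**c) At and below $T_c$.** Regime I contains no condition on the temperature. Hence (4.3) gives the leading correction in fields as weak as $h=L^{-\theta}$. In this sense the power law persists on the ordered side, as anticipated in [1] for Ising-like systems. For $n\ge2$ its amplitude contains the spin-wave term $(n-1)m/h$.

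**d) Films.** Here $\epsilon_\Lambda\sim2\zeta(d+\sigma)J_\infty L^{-d-\sigma}$, where $\zeta$ is Riemann's function. The reduced excess free energy per unit area is

$$-L(p_\Lambda-p)\sim-J_\infty\,\zeta(d+\sigma)\big[\chi_\parallel+(n-1)\chi_\perp\big]L^{1-d-\sigma}.\tag{4.7}$$

In regimes I and II this establishes the decay conjectured in [3], together with its sign and amplitude.

## V. Conclusions

The difference between a sum and an integral over wave vectors, which determines finite-size effects in the spherical model, also determines them at finite $n$. One has only to use the exact bulk structure factor. For the van der Waals case $d=\sigma=3$, the correction is of order $L^{-6}$, and (3.15) is accurate to order $L^{-12}$ up to logarithms. The leading amplitudes involve only the interaction tail and field derivatives of the bulk free energy.

Three regions are not covered:

- The critical window $L\sim\xi$. We require $L$ to exceed a power of $Q$, and that power has not been optimized.
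- The coexistence line itself.
- For $n\ge2$, exactly zero field between the $O(n)$ and Ising critical temperatures.

The distinction between the regimes enters only through (E1). A proof of that estimate in the third region would extend both theorems to it.

## Appendix A: Bounds on the magnetization in complex fields

We use the following form of the Lee–Yang theorem. *For unit spins on any finite graph with nonnegative couplings, $Z\ne0$ if every $h_x$ lies in*

$$\mathcal T=\{h\in\mathbb C^n:\operatorname{Re}h^1>|\operatorname{Im}(h^2,\dots,h^n)|\}.$$

For $n=1,2$ see [11]. For all $n\ge2$ it is Theorem 1.1 of [12].

The vectors $v_1=e_1$ and $v_a=e_1+\frac i2e_a$ ($a\ge2$) form a basis of $\mathbb C^n$. All dot products are bilinear. We first show that

$$\operatorname{Re}(v_a\cdot m_x)\ge0\quad\text{when all fields lie in }\mathcal T.\tag{A1}$$

Let $v$ be the positive multiple of $v_a$ with $v\cdot v=1$. The one-spin partition function is an entire function of $h\cdot h$ of Bessel type, with a simple zero at some $-j^2<0$. Attach an extra spin to $x$, with coupling $\varepsilon>0$ and field $(ij+\varepsilon w)v$. This field lies in $\mathcal T$ when $\operatorname{Re}w>0$.

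Integrating out the extra spin produces a nonzero constant times $\varepsilon(w+v\cdot s_x)+O(\varepsilon^2)$. Divide by $\varepsilon$ and let $\varepsilon\to0$. By Hurwitz's theorem, $Z(\mathbf h)(w+v\cdot m_x)$ has no zero with $\operatorname{Re}w>0$. This is (A1).

**Regime I.** On $P(y,y/n)$ all fields lie in $\mathcal T$, and $|m_x|\le1$ at the centre. A holomorphic function $f$ with nonnegative real part in the unit disc satisfies $|f(z)|\le3|f(0)|$ for $|z|\le1/2$. Apply this to $v_a\cdot m_x$ on complex lines through the centre. It gives $|m_x|\le C$ on $P(y,y/2n)$ for every $y>0$, which proves (E1).

**Regime II.** It suffices to prove the bound on $P(0,\delta_0)$ with $\delta_0=Q^{-C}$. That handles $y\le\delta_0/2$, and the preceding paragraph handles larger $y$.

Let $X$ be the zero-field Ising susceptibility on $\Lambda$ with couplings $J_\Lambda$. Appendix B shows that $X\le Q^C$. It also shows that Ising partition functions with couplings between $0$ and $J_\Lambda$ have no zeros when all $|h_x|\le cX^{-4}$.

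Consider the fields $h_x=z\sum_a\xi_{xa}v_a$, with real $\xi_{xa}\in[1,3]$. For $\operatorname{Re}z\ne0$ we have $Z\ne0$, by the Lee–Yang theorem and spin reversal.

For imaginary $z$, the longitudinal fields are imaginary and the transverse fields are real. Condition on all $|s_x^1|$ and on all transverse components. The signs of the $s_x^1$ then form an Ising model with couplings at most $J_\Lambda$. For $|z|\le z_0=cX^{-4}$ its partition function is real and nonzero, hence positive by continuity. The remaining weight is also positive, so $Z>0$.

It follows that $F(z)=v_b\cdot m_x=\sum_kF_kz^k$ is holomorphic for $|z|\le z_0$. It is odd, and $\operatorname{Re}F\ge0$ for $\operatorname{Re}z>0$. It is therefore imaginary on the imaginary axis, and its coefficients are real. We now use Rogosinski's argument. For odd $k$,

$$F_kz_0^k=\frac2\pi\int_{-\pi/2}^{\pi/2}\operatorname{Re}F(z_0e^{i\varphi})\cos k\varphi\,d\varphi,\qquad|\cos k\varphi|\le k\cos\varphi.$$

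Hence $|F_k|\le kF_1z_0^{1-k}$. The same conditioning and Griffiths' inequality give $F_1\le CX$, so that $|F_k|\le Ckz_0^{-k}$.

As a function of $\xi$, $F_k$ is the homogeneous Taylor term of degree $k$ of $v_b\cdot m_x$ at zero field. For complex $\xi$ with all $|\xi_{xa}|\le1$, consider

$$F_k\big(2+w(\operatorname{Re}\xi-2)/6+w'\operatorname{Im}\xi/2\big).$$

For $w,w'\in[-1,1]$ its arguments lie in $[1,3]$, so the bound just obtained applies. By Bernstein's inequality, a polynomial of degree $k$ bounded by $1$ on $[-1,1]$ is bounded by $(2|w|+1)^k$ at complex $w$. Taking $w=6$ and $w'=2i$ gives $|F_k(\xi)|\le Ck(65/z_0)^k$.

The Taylor series of every $m_x$ therefore converges, and is bounded by $C$, on $P(0,cz_0)$. The identity $\nabla Z=mZ$ extends to this polydisc, so $Z$ has no zeros there. This completes the proof of (E1).

## Appendix B: A zero-free region above the Ising critical temperature

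For nearest-neighbour interactions, a zero-free disc at all $T>T_c$ was obtained by Jiang and Newman [16]. Related routes to analyticity appear in [17], and exponential tails for cluster sizes are known [18]. We need infinite range, nonuniform fields and polynomial bounds, so we give a direct proof. Ising spins are denoted by $\tau_x$.

**The susceptibility on the torus.** Let $\Omega$ be a set containing the origin. The Simon–Lieb inequality [19] states that, for $z\notin\Omega$,

$$\langle\tau_0\tau_z\rangle\le\sum_{x\in\Omega,\,y\notin\Omega}\langle\tau_0\tau_x\rangle_\Omega\,J_\Lambda(x-y)\,\langle\tau_y\tau_z\rangle,$$

where $\langle\cdot\rangle_\Omega$ retains only the bonds inside $\Omega$. Summing over $z$ gives

$$X\le|\Omega|+\varphi X,\qquad\varphi=\sum_{x\in\Omega,\,y\notin\Omega}\langle\tau_0\tau_x\rangle_\Omega\,J_\Lambda(x-y).$$

Take for $\Omega$ a cube of side $l\le L/2$. Inside it, $J_\Lambda-J\le CL^{-d-\sigma}$. Thus $\varphi$ exceeds its counterpart on $\mathbb Z^d$ by at most $Cl^{3d}L^{-d-\sigma}$. Average that counterpart over the $l^d$ cubes containing the origin. By Griffiths' inequality the average is at most

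$$\chi_{\rm I}\sum_yJ(y)\min(1,d\|y\|/l)\le C\chi_{\rm I}\,l^{-\min(\sigma,1)/2}.$$

With $l=\lceil Q^C\rceil$ and $L\ge Q^B$, some cube has $\varphi\le1/2$. Hence $X\le2l^d\le Q^C$.

**Cluster sizes.** Take any couplings $0\le J_{xy}\le J_\Lambda(x-y)$ on any subset of $\Lambda$, and write $\bar J=\sum_xJ(x)$. We use the random-cluster representation [20], in which a bond $e$ is open with conditional probability at most $2J_e$. Let $\mathcal C$ be the cluster of a site $x$.

Explore $\mathcal C$ by revealing, one at a time, bonds that leave the set $E$ of sites already known to belong to it. The conditional expectation of $|\mathcal C|$ is the martingale

$$M=\sum_z\langle\tau_z\rangle^E.$$

Here the spins of $E$ are fixed to $+1$, and bonds found to be closed are deleted. Initially $M\le X$.

Suppose the next bond $e$ leads to a site $y\notin E$. With $e$ deleted, the two possible new values of $M$ differ by

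$$\sum_z\big(\langle\tau_z\rangle^{E\cup y}-\langle\tau_z\rangle^E\big)=\sum_z\frac{\langle\tau_z\tau_y\rangle^E-\langle\tau_z\rangle^E\langle\tau_y\rangle^E}{1+\langle\tau_y\rangle^E}.$$

By the GHS and Griffiths inequalities, this lies in $[0,X]$. For $0\le\eta\le1/X$, the conditional mean of $e^{\eta\Delta M}$ is therefore at most $\exp(2J_e\eta^2X^2)$. It follows that

$$\exp\Big(\eta M-2\eta^2X^2\sum_{e\ \rm revealed}J_e\Big)$$

is a supermartingale. When the exploration ends, $M=|\mathcal C|$ and $\sum J_e\le\bar J|\mathcal C|$. Taking $\eta=2\lambda$, with $\lambda$ as below, gives

$$\mathbb E\,e^{\lambda|\mathcal C|}\le2,\qquad\lambda=\frac1{8(1+\bar J)X^2}.\tag{B1}$$

**Absence of zeros.** Let the complex fields satisfy $|h_x|\le\varepsilon=\lambda^2/32$. For $\Omega\subset\Lambda$ put

$$\Xi_\Omega=\frac{Z_\Omega(\mathbf h)}{Z_\Omega(0)}=\mathbb E_\Omega\prod_{\text{clusters }\mathcal C'}\cosh h(\mathcal C'),\qquad h(\mathcal C')=\sum_{y\in\mathcal C'}h_y.$$

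Following Dobrushin's inductive method, we show by induction on $|\Omega|$ that $|\Xi_\Omega|\ge e^{-\lambda/2}|\Xi_{\Omega\setminus x}|>0$ for every $x\in\Omega$. The starting value is $\Xi_\emptyset=1$.

Couple the random-cluster measures on $\Omega$ and $\Omega\setminus x$ monotonically. Do so by revealing in turn all bonds that touch the cluster $\mathcal C$ of $x$ in the larger configuration. At the end, every bond leaving $\mathcal C$ is closed in both configurations. In both, the remaining bonds have the random-cluster law on $\Omega\setminus\mathcal C$. Consequently

$$\Xi_\Omega-\Xi_{\Omega\setminus x}=\mathbb E\Big[\Big(\cosh h(\mathcal C)-\prod_{\mathcal C'}\cosh h(\mathcal C')\Big)\Xi_{\Omega\setminus\mathcal C}\Big],$$

where $\mathcal C'$ runs over the clusters of the smaller configuration inside $\mathcal C\setminus x$.

Each of the two terms in parentheses is within $e^{\varepsilon|\mathcal C|}-1\le(2\varepsilon/\lambda)e^{\lambda|\mathcal C|/2}$ of $1$. The induction hypothesis gives $|\Xi_{\Omega\setminus\mathcal C}/\Xi_{\Omega\setminus x}|\le e^{\lambda|\mathcal C|/2}$. With (B1),

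$$|\Xi_\Omega/\Xi_{\Omega\setminus x}-1|\le8\varepsilon/\lambda=\lambda/4\le1-e^{-\lambda/2}.$$

This closes the induction, and $\varepsilon\ge cX^{-4}$.

## Appendix C: Locality for a truncated interaction

We may assume $\ell\ge2r$, since otherwise (E2) follows from (E1).

First consider real fields whose components differ from those of $ze_1$ by at most $1$, with $z$ large. Given the other spins, $s_x$ has density proportional to $e^{f\cdot s_x}$, where $f^1\ge z-C$. Changing one spin $s_y$ changes $f$ by at most $2\tilde J_\Lambda(x-y)$. The derivative with respect to $f$ of any probability is bounded by the mean of $|s_x-\langle s_x\rangle|$, which tends to zero as $z\to\infty$. There is thus a constant $H\ge A$ such that, for $z\ge H$, Dobrushin's interdependence matrix has row sums at most $1/2$.

This matrix has range $r$, and the conditional laws of the two systems agree for $\|x\|\le\ell-r$. Dobrushin's comparison theorem [21] then shows that their values of $\langle s_0\rangle$ differ by at most $C2^{-\ell/r}$. The same holds for $\langle s_0\cdot s_x\rangle$ with $\|x\|\le r$. In a uniform field, integration over the overall strength of the interaction gives this bound for $p_\Lambda$ as well.

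Now write the complex field of each system as $h_0e_1+\xi+i\eta$, with $\xi,\eta$ real. Let $F(z,w)$ be the difference between the two values of $m_0$ in the fields $ze_1+\xi+w\eta$. By (E1), $F$ is holomorphic and bounded by $C$ for $|w|\le2$ and $|z-y|<R_y/4$, for every $y\ge h_0$. For real $w\in[-2,2]$ and real $z\ge H$, we have just shown that $|F|\le C2^{-\ell/r}$.

We use the two-constants theorem in the following form. Suppose a holomorphic function is bounded by $1$ in a disc, and by $\varepsilon\le1$ on a segment that occupies a fixed fraction of the real diameter. Then it is bounded by $\varepsilon^c$ in the closed concentric disc of half the radius.

A chain of at most $C\ln Q$ of the discs $|z-y|<R_y/4$ leads from $H$ to $h_0$. Apply the theorem along this chain for each real $w$, and then once in the variable $w$. The result is

$$|F(y,i)|\le C\exp(-Q^{-C}\ell/r),\qquad h_0\le y\le H.$$

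At $y=h_0$ this is the first assertion of (E2). The second follows by integrating the difference of the magnetizations from $H$ to $h$.

## Appendix D: The structure factor and the bulk limit

At the real field $h_0$, put $\eta_x=s_x^a-\mathbb E(s_x^a\mid s_y,\ y\ne x)$. The conditional density of a spin is bounded below, so $v=\langle\eta_x^2\rangle\ge c$.

The variable $\eta_y$ is orthogonal to every function that does not depend on $s_y$. Hence $\langle\eta_xs_y^a\rangle=v\delta_{xy}$. For $x\ne y$, changing $s_y$ changes $\eta_x$ by at most $CJ_\Lambda(x-y)$, and so $|\langle\eta_x\eta_y\rangle|\le CJ_\Lambda(x-y)$. The Schwarz inequality for the Fourier modes of $\eta$ and of $s^a-\langle s^a\rangle$ now gives

$$v^2\le C\,S_{\Lambda,a}(q).$$

Since $|\partial_hS_{\Lambda,a}|\le C\delta^{-2}$, we obtain $\operatorname{Re}S_{\Lambda,a}\ge c$ for $|h-h_0|\le c\delta^2$.

For the bulk limit, use the interpolation $J_u$ of Section III with an arbitrary $r\ge1$, so that $|\hat K|\le\kappa\le Cr^{-\sigma}$. Differentiating (3.4) once gives

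$$\partial_um_0=\frac1{2V}\sum_{k,b}\hat K(k)D_k^bD_{-k}^bm_0+\sum_{x,y,b}K_\Lambda(x-y)\,m_y^b\,\frac{\partial m_0}{\partial h_x^b}.$$

By (E1) and (2.4), this is at most $C\delta^{-2}r^{-\sigma}$ in modulus on $P(h_0,2\delta)$. Using (2.4) once more, the correlation functions at $u=0$ and $u=1$ differ in $\ell^1$ by at most $C\delta^{-3}r^{-\sigma}$, uniformly in the torus.

At $u=0$, (E2) and (3.11) show that the correlation function converges in $\ell^1$ along cubes. Since $r$ is arbitrary, it also converges at $u=1$, and

$$\sum_{\|x\|>R}|G_a(x)|\le C\delta^{-3}\big(r^{-\sigma}+e^{-\omega R/r}\big).$$

The choice $r=\omega R/(\sigma\ln L)$ gives the tail bound in (2.3). If this $r$ is less than $1$, that bound already follows from $\sum_x|G_a(x)|\le C/\delta$, which is a case of (2.4).

Finally, $p_\Lambda$ converges for real $h$ because the interaction is summable. By (E1) and Vitali's theorem, it converges throughout the disc. This proves (E3).
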